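\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\SZK}{\mathsf{SZK}}
\newcommand{\BN}{\mathsf{BN}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\MIP}{\mathsf{MIP1}}
\newcommand{\Bott}{\textsc{Bottleneck}}
\newcommand{\pmo}{\{-1,1\}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Many One-Bit Provers Beyond Arthur and Merlin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\MIP[k,c,s]$ be the class of problems with a one-round proof system in
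which $k$ provers answer one bit each, with completeness $c$ and soundness
error $s$. Austrin, H{\aa}stad and Pass proved that
$\AM\subseteq\MIP[k,1-\epsilon,2/2^k+\epsilon]$ for $k\ge2$, and asked whether
the class on the right is richer than $\AM$. We show the following.
\begin{itemize}
\item It contains $\BN$, the class of problems that reduce to telling a
succinct graph with a sparse bisection from an expander, and $\AM\subseteq\BN$.
\item There is an oracle relative to which $\BN$, and with it the one-bit
class, strictly contains the whole polynomial hierarchy.
\item The inclusion of $\AM$ holds with polynomially many provers,
inverse-polynomial completeness error, and soundness error exponentially close
to $2/2^k$.
\item For small $\epsilon$ the class is contained in $\PSPACE$.
\end{itemize}
The main step is an unconditional circuit lower bound: on every regular graph
of large girth, a noisy planted system of two-variable parity equations fools
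constant-depth circuits. We do not prove a separation without an oracle; that
would imply $\AM\ne\PSPACE$.
\end{abstract}

\section{Introduction}

We consider multi-prover proofs in which every prover is limited to one bit.
Austrin, H{\aa}stad and Pass \cite{AHP13} found that their power changes at
soundness error $2/2^k$. Just below this value the class
$\MIP[k,1-\epsilon,s]$ is $\SZK$. Their main theorem concerns the other side.

\begin{theorem}[\cite{AHP13}]\label{thm:ahp}
$\AM\subseteq\MIP[k,1-\epsilon,2/2^k+\epsilon]$ for all $k\ge2$ and
$\epsilon>0$.
\end{theorem}

They asked if anything beyond $\AM$ can be proved at this soundness. To our
knowledge $\AM$ has remained the best lower bound, and no evidence was known
against Theorem~\ref{thm:ahp} being an equality.

Our main result replaces $\AM$ by a class built on a basic question about
Markov chains. In the problem $\Bott_\phi$ a circuit describes an exponentially
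large regular graph. We must decide whether some bisection cuts at most a
$\phi$ fraction of the edges, or the graph is a spectral expander. Let $\BN$
consist of the problems that have a randomized reduction to $\Bott_\phi$ for
every constant $\phi>0$ (Definition~\ref{def:bn}).

\begin{theorem}[Main Theorem]\label{thm:main}
For all $k\ge2$ and $\epsilon>0$,
\[ \AM\subseteq\BN\subseteq\MIP[k,1-\epsilon,2/2^k+\epsilon]. \]
Moreover, there is an oracle $O$ such that for all $k\ge2$ and $\epsilon>0$,
\[ \Pt^O=\AM^O=\PH^O\subsetneq\BN^O\subseteq\MIP^O[k,1-\epsilon,2/2^k+\epsilon]. \]
\end{theorem}

Relative to $O$, then, Theorem~\ref{thm:ahp} is true and strict. Two provers
with one bit each, and soundness error $1/2+\epsilon$, prove statements that no
constant number of quantifiers can express. In particular no relativizing
argument can give a converse to Theorem~\ref{thm:ahp}, or any upper bound
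inside the polynomial hierarchy.

The separation comes from a lower bound for constant-depth circuits
(Theorem~\ref{thm:fool}). Give random signs to the vertices of a graph, label
each edge by the product of the signs at its ends, and flip each label with a
small probability. If the girth is large, we show that such circuits cannot
tell these labels from uniformly random ones. For bounded degree, logarithmic
girth and constant noise, the size bound is exponential in a power of the
number of edges.

Our next result sharpens the parameters of Theorem~\ref{thm:ahp}, in which $k$
and $\epsilon$ are constants. It rests on the recent polynomial-factor hardness
of the nearest codeword problem. Here $n$ is the input length.

\begin{theorem}\label{thm:quant}
For every integer $a\ge1$ and every polynomial-time computable $k=k(n)$ with
$2\le k\le n^a$,
\[ \AM\subseteq\MIP\bigl[k,\;1-n^{-a},\;(2+2^{-n^a})/2^k\bigr]. \]
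\end{theorem}

Finally, we confirm the suggestion in \cite{AHP13} that their upper bound of
$\EXP$ can be lowered to $\PSPACE$ at this soundness.

\begin{theorem}\label{thm:pspace}
For constants $k\ge2$, $c>0$ and $s\le2.5c/2^k$ we have
$\MIP[k,c,s]\subseteq\PSPACE$. This covers $c=1-\epsilon$, $s=2/2^k+\epsilon$
whenever $\epsilon\le2^{-k-2}$.
\end{theorem}

\subsection{Related work}

The closest work is \cite{AHP13}. We reuse its way of passing from two provers
to $k$, its Hadamard test, and its way of discarding provers. A two-prover
one-bit system for $\NP$ with soundness $1/2+\epsilon$ appears earlier in work
of Cleve, Gavinsky and Jain \cite{CGJ09}. For XOR games with entangled provers
a $\PSPACE$ upper bound follows from \cite{Weh06,JJUW11}; see \cite{CCT26} for
a current account. Theorem~\ref{thm:pspace} is a short reduction to that
result. The bound passes through two-message quantum proofs, which Liu
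\cite{Liu26} recently showed to capture $\PSPACE$. We do not know how to
simulate his protocol with one-bit provers.

For the circuit lower bound, the closest result is due to Moitra, Mossel and
Sandon \cite{MMS20}. They proved that constant-depth circuits cannot guess the
root of a broadcast process on a tree from its leaves, and the idea of treating
the process as a sequence of random projections is theirs. Their bound on the
advantage is additive. We need to apply such a bound to very rare events, and
so we prove a multiplicative version. Our switching lemma adapts Razborov's
encoding proof of H{\aa}stad's lemma \cite{Has86,Raz95}, in the form with a
random completion used by Kelley \cite{Kel21}. Differentiating in a parameter
and comparing with average sensitivity is also a known method; see for instance
\cite{GMZ23}.

Raz and Tal \cite{RT19} separated $\mathsf{BQP}$ from $\PH$ by an oracle. This
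does not give our separation, since $\mathsf{BQP}$ is not known to have one-bit
proofs at this soundness. The coding step that makes $\Pt^O=\NP^O$ is taken
from \cite{BM99,AIK22}.

\subsection{Outline}

Section~\ref{sec:prelim} collects definitions and the results we quote.
Section~\ref{sec:protocols} gives the proof systems, and proves the inclusions
of Theorem~\ref{thm:main} as well as Theorem~\ref{thm:quant}. The circuit lower
bound is in Section~\ref{sec:circuits} and the oracle is built in
Section~\ref{sec:oracle}. Section~\ref{sec:high} proves
Theorem~\ref{thm:pspace}, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{One-bit proof systems}

In an $\MIP[k,c,s]$ system a probabilistic polynomial-time verifier sends one
question to each of $k$ non-communicating provers, all at once, and receives
answers in $\pmo$. Yes-instances can be made to be accepted with probability at
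least $c$. No-instances are accepted with probability at most $s$. We may take
the provers to be deterministic. We allow promise problems, and in $\MIP^O$ the
verifier may query $O$. Sampling from $[N]=\{1,\dots,N\}$ with fair coins costs
an exponentially small error, which we ignore.

Inner products and norms of functions on a finite set are taken with respect to
the uniform distribution. We write $\chi_z(x)=(-1)^{z\cdot x}$ for the
characters of $\F_2^d$ and $|c|$ for Hamming weight.

\subsection{Bottlenecks and expanders}

\begin{definition}\label{def:bn}
An instance of $\Bott_\phi$ consists of integers $N,D$ in binary and a circuit
$\Gamma:[N]\times[D]\to[N]$ for which the matrix
$M(u,v)=\Pr_r[\Gamma(u,r)=v]$ is symmetric.
\begin{itemize}
\item \emph{Yes:} some $g:[N]\to\pmo$ with $\E g=0$ has
$\Pr_{u,r}[g(u)\ne g(\Gamma(u,r))]\le\phi$.
\item \emph{No:} $\|Mf\|\le\|f\|/2$ whenever $\E f=0$.
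\end{itemize}
A problem is in $\BN$ if, for every constant $\phi>0$, it has a randomized
polynomial-time many-one reduction to $\Bott_\phi$ that errs with probability
at most $\phi$. In $\BN^O$ both the reduction and $\Gamma$ may query $O$.
\end{definition}

\begin{theorem}[\cite{LPS88}]\label{thm:lps}
For infinitely many $D$ there are infinitely many $D$-regular graphs whose
girth is at least $\frac12\log_D N$, where $N$ is the number of vertices, and
whose random walk matrix has norm at most $2/\sqrt D$ on functions of mean
zero.
\end{theorem}

\subsection{Inapproximability of coding problems}

\begin{theorem}[\cite{DMS03,CW12}]\label{thm:mdp}
For every constant $\gamma$ the following is $\NP$-hard. Given
$A\in\F_2^{m\times d}$ of rank $d$ and $\Delta\ge1$, decide whether
$\min_{z\ne0}|Az|$ is at most $\Delta$ or greater than $\gamma\Delta$.
\end{theorem}

The next result is used only for Theorem~\ref{thm:quant}. For an affine
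subspace $C$ let $w(C)$ be the least weight of an element.

\begin{theorem}[\cite{OAI26}; see also \cite{Gao26}]\label{thm:ncp}
Given an affine subspace $C\subseteq\F_2^m$ and $\Delta\ge1$, it is $\NP$-hard
to decide whether $w(C)\le\Delta$ or $w(C)>m^{1/200}\Delta$.
\end{theorem}

\subsection{Constant-depth circuits}

Circuits have AND and OR gates of unbounded fan-in, literals as inputs, and
output in $\{0,1\}$. The size is the number of gates. An input position is
\emph{pivotal} if flipping it changes the output.

\begin{theorem}[\cite{Bop97}]\label{thm:boppana}
For a circuit of depth $d$ and size at most $S$, where $S\ge2$, the expected
number of pivotal positions on a uniform input is at most
$c_d(\log S)^{d-1}$, where $c_d$ depends only on $d$.
\end{theorem}

\section{Proof systems for $\BN$ and $\AM$}\label{sec:protocols}

A \emph{signed walk} is an efficient procedure that samples a question $x$ and
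then, from $x$ and fresh coins, a question $y$ and a sign $\sigma$. It has
\emph{error} $\eta$ if some $\pmo$-valued $h$ satisfies
$\Pr[\sigma h(y)\ne h(x)]\le\eta$. It has \emph{bias} $\beta$ if
$\E[\sigma P(x)Q(y)]\le\beta$ for all $\pmo$-valued $P$ and $Q$.

As in \cite{AHP13}, a signed walk gives a $k$-prover test. Sample $x$, and then
independent pairs $(y_j,\sigma_j)$ from $x$ for $j<k$. Accept if
$\sigma_jP_j(y_j)=P_k(x)$ for all $j<k$.

\begin{lemma}\label{lem:star}
If the walk has error $\eta$, the provers can pass with probability at least
$1-k\eta$. If it has bias $\beta$, they pass with probability at most
$2/2^k+k\beta/2$.
\end{lemma}

\begin{proof}
For the first claim let all provers use $h$. For the second put
$\delta_j(x)=\E[\sigma P_j(y)\mid x]$. Taking $P$ to be the sign of $\delta_j$
shows $\E|\delta_j|\le\beta$. Given $x$, the provers pass with probability
\[ \prod_{j<k}\frac{1+P_k(x)\delta_j(x)}2\le2^{1-k}+\frac12\sum_{j<k}|\delta_j(x)|, \]
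because a product of numbers in $[0,1]$ changes by at most the sum of the
changes in its factors.
\end{proof}

\subsection{Verifying a bottleneck}

We would like the provers to report the side of the cut that a vertex lies on.
The verifier has to prevent constant answers, and does so by asking for an
antisymmetric function of pairs of vertices.

\begin{theorem}\label{thm:bnmip}
For all $k\ge2$ and $\epsilon>0$ we have
$\BN\subseteq\MIP[k,1-\epsilon,2/2^k+\epsilon]$. This holds relative to every
oracle.
\end{theorem}

\begin{proof}
Fix an instance of $\Bott_\phi$ and an integer $t$, and use this signed walk.
\begin{enumerate}
\item Pick $x=(u_1,v_1,\dots,u_t,v_t)$ uniformly from $[N]^{2t}$.
\item Obtain $z$ by moving each coordinate independently for $t$ steps of $M$.
Let $\bar z$ be $z$ with the two members of every pair exchanged.
\item Pick $\sigma$ uniformly. Let $y=z$ if $\sigma=1$ and $y=\bar z$ otherwise.
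\end{enumerate}

For a yes-instance let $I$ be the least $i$ with $g(u_i)\ne g(v_i)$, and put
$h(x)=g(u_I)$. If there is no such $i$, put $I=\infty$ and $h(x)=1$; this has
probability $2^{-t}$. If $I$ is finite and no vertex in the first $I$ pairs
changes its $g$-value, then $h(z)=h(x)$ and $h(\bar z)=-h(x)$, so
$\sigma h(y)=h(x)$. The uniform distribution is stationary, so each vertex
changes its value with probability at most $t\phi$. The event $I\ge i$ has
probability $2^{1-i}$ and is independent of pair $i$ and its moves. The error
is therefore at most
\[ 2^{-t}+\sum_{i\le t}2^{1-i}\cdot2t\phi\le2^{-t}+4t\phi. \]

For a no-instance put $Q'(z)=(Q(z)-Q(\bar z))/2$. Then $\E Q'=0$ and
$\|Q'\|\le1$. The operator $(M^t)^{\otimes2t}$ has norm at most $2^{-t}$ on
functions of mean zero, so
\[ \E[\sigma P(x)Q(y)]=\langle P,(M^t)^{\otimes2t}Q'\rangle\le2^{-t}. \]

Now choose $t$ with $k2^{-t}\le\epsilon/4$, and let $\phi=\epsilon/(16kt)$. The
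verifier runs the reduction to $\Bott_\phi$, includes the resulting instance in
every question, and performs the test of Lemma~\ref{lem:star}. The reduction
adds at most $\phi$ to each error, and both stay below $\epsilon$. The circuit
$\Gamma$ is only evaluated, so the proof relativizes.
\end{proof}

\subsection{Arthur--Merlin games}

Let $p\le1/2$ be a power of two, and let $\xi\in\F_2^m$ have independent
coordinates, each equal to $1$ with probability $p$. For $c\in\F_2^m$,
\begin{equation}\label{eq:noise}
\Pr[\xi\cdot c=1]\le p|c|
\qquad\text{and}\qquad
0\le\E(-1)^{\xi\cdot c}=(1-2p)^{|c|}\le e^{-2p|c|}.
\end{equation}
Recall that a problem in $\AM$ has a randomized reduction to any $\NP$-hard
problem, with error $2^{-q(n)}$ for any chosen polynomial $q$.

\begin{proposition}\label{prop:ambn}
$\AM\subseteq\BN$.
\end{proposition}

\begin{proof}
It suffices to show that $\Bott_\phi$ is $\NP$-hard for $0<\phi\le1/2$. We use
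the standard Cayley graph of a code. Take $(A,\Delta)$ from
Theorem~\ref{thm:mdp} with $\gamma=1/\phi$, and choose $p$ with
$1/2<p\gamma\Delta\le1$. The step $x\mapsto x+A^{\mathsf T}\xi$ on $\F_2^d$ has
a symmetric matrix, and $\chi_z$ is an eigenvector with eigenvalue
$(1-2p)^{|Az|}$. If $|Az|\le\Delta$ for some $z\ne0$, then by \eqref{eq:noise}
the bisection $\chi_z$ is crossed with probability at most $p\Delta\le\phi$. If
$|Az|>\gamma\Delta$ for all $z\ne0$, all nontrivial eigenvalues lie in
$[0,1/e]$.
\end{proof}

This completes the first part of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We first enlarge the gap in Theorem~\ref{thm:ncp} by the usual composition
\cite{ABSS97}. Let $C'=b'+C_0'$ with $C_0'$ linear. Let $C\circ C'$ be the set
of matrices for which there is an $x\in C$ such that row $i$ lies in
$x_ib'+C_0'$ for every $i$. This is an affine space, and
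$w(C\circ C')=w(C)w(C')$. Composing $j$ copies of an instance of length $m\ge2$
thus gives length $m^j$ and gap $m^{j/200}$. For the least $j$ with
$m^{j/200}\ge\gamma:=8n^{3a}$, the length is at most $m\gamma^{200}$, which is
polynomial.

So the verifier can reduce its input, with error at most $2^{-2n^a-1}$, to
deciding whether $\min_z|Az+b|$ is at most $\Delta$ or greater than
$\gamma\Delta$. It includes this instance in every question. Choose $p$ with
$2n^a\le p\gamma\Delta<4n^a$, and use the signed walk
\[ x\text{ uniform},\qquad y=x+A^{\mathsf T}\xi,\qquad\sigma=(-1)^{\xi\cdot b}. \]
For $h=\chi_z$ we have $\sigma h(x)h(y)=(-1)^{\xi\cdot(Az+b)}$. By
\eqref{eq:noise}, a yes-instance has error $\eta\le p\Delta\le n^{-2a}/2$. For
a no-instance, Fourier expansion and Cauchy--Schwarz give
\[ \E[\sigma P(x)Q(y)]=\sum_z\hat P(z)\hat Q(z)(1-2p)^{|Az+b|}\le e^{-4n^a}. \]
Apply Lemma~\ref{lem:star}. The completeness error is at most
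$n^{-a}/2+2^{-2n^a-1}\le n^{-a}$. The soundness error exceeds $2/2^k$ by at most
$n^ae^{-4n^a}/2+2^{-2n^a-1}\le2^{-2n^a}\le2^{-n^a}/2^k$.
\end{proof}

\section{A lower bound for constant-depth circuits}\label{sec:circuits}

Let $G=(V,E)$ be a graph and let $\rho\in[0,1]$. The distribution $\mu_\rho$ on
$b\in\pmo^E$ is given by
\[ b_e=g_ug_v\xi_e\qquad\text{for }e=\{u,v\}, \]
where $g\in\pmo^V$ is uniform and the $\xi_e$ are independent signs of mean
$\rho$. Note that $\mu_0$ is uniform.

\begin{theorem}\label{thm:fool}
For every $d$ there is a constant $c$ with the following property. Let $G$ be a
regular graph of degree at least $3$, with $m$ edges and girth greater than
$2R$, and let $0<\delta\le1/2$. Let $F$ be a circuit of depth $d$ and size at
most $S$, where $S\ge\max(m,16)$. If $\delta R\ge c\ln\ln S$, then
\[ \Bigl|\E_{\mu_{1-2\delta}}F-\E_{\mu_0}F\Bigr|\le\delta^{-1}e^{-\delta R/4}+1/S. \]
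\end{theorem}

We will differentiate in $\rho$. The derivative measures how well the event
that an edge $\{u,v\}$ is pivotal predicts $g_ug_v$. Around $u$ the graph is a
tree, so we begin with prediction on trees.

\subsection{A switching lemma}

Partition a set of input positions into blocks $B_x$, $x\in J$. A
\emph{projection} $\pi$ specifies, in each block, a set
$\Lambda_x\subseteq B_x$ of \emph{live} positions and a value for every other
position. For $z\in\pmo^J$, the string $\pi(z)$ has the value $z_x$ throughout
$\Lambda_x$ and the specified values elsewhere. Its part in $B_x$ is written
$\pi_x(z_x)$.

\begin{definition}
A random projection is \emph{$p$-concealed} if its blocks are independent and,
for all $x\in J$, $i\in B_x$ and $\zeta\in\pmo$,
\[ \Pr[i\in\Lambda_x\mid\pi_x(\zeta)]\le p \]
for every possible value of the string $\pi_x(\zeta)$.
\end{definition}

Unlike a random restriction, such a projection may keep nearly all blocks
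alive. The condition says only that live positions are hard to locate.

\begin{lemma}\label{lem:switch}
Let $f$ be a DNF or CNF of width at most $w$, and let $\pi$ be $p$-concealed
with $p\le1/(32w)$. For every integer $t\ge1$, the function $f\circ\pi$ has a
decision tree of depth at most $t$, except with probability $2^{-t}$.
\end{lemma}

\begin{proof}
By negation we may assume that $f$ is a DNF. Order its terms. Under $\pi$ each
term becomes identically false or a consistent conjunction of literals in the
$z_x$. The canonical decision tree for $f\circ\pi$ works in rounds. It takes the
first term that is not yet false, and outputs $0$ if there is none. If all
variables of that term have been queried it outputs $1$, and otherwise it
queries the remaining ones.

Suppose some branch makes at least $t$ queries. Take the first such branch, and
cut it at the end of the round containing query number $t$. Let
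$\mathcal B_\ell$ be the event that this happens and that the cut branch has
$\ell$ queries; thus $\ell\ge t$. In round $j$ let $T_j$ be the term, $V_j$ the
set of queried variables, and $\alpha_j$ the answers. Let $\gamma_j$ be the
assignment to $V_j$ which, together with $\alpha_1,\dots,\alpha_{j-1}$,
satisfies $T_j\circ\pi$. The sets $V_j$ are disjoint.

Draw $z$ uniformly and independently of $\pi$, and put $X=\pi(z)$. Let
$\mathcal E_\ell$ be the event that $\mathcal B_\ell$ holds and $z$ agrees with
every $\gamma_j$. Then $\Pr[\mathcal E_\ell]=2^{-\ell}\Pr[\mathcal B_\ell]$.

An \emph{advice string} is a list of $\ell$ entries. Each consists of an index
in $[w]$, a sign, and a bit telling whether the entry ends a round. There are at
most $(4w)^\ell$ of them. Given advice, a decoder keeps a string $Y$, initially
$X$. At the start of a round it selects the first term of $f$ satisfied by $Y$.
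For each entry of the round, the index names a literal of this term, and hence a
position $i$ in some block $B_x$. The decoder fails if the term or the literal
does not exist, if it has visited this block before, or if
$i\notin\Lambda_x$. Otherwise it reads $\Lambda_x$ and overwrites $Y$ on
$\Lambda_x$ with the sign in the entry.

On $\mathcal E_\ell$ some advice makes the decoder succeed. For each variable
$z_x$ in $V_j$, list a literal of $T_j$ whose position is in $\Lambda_x$,
together with the answer that $\alpha_j$ gives to $z_x$. By induction, round $j$
starts with $Y=\pi(z')$, where $z'$ is $z$ overwritten by
$\alpha_1,\dots,\alpha_{j-1}$. Since $z'$ agrees with $\gamma_j$, the string $Y$
satisfies $T_j$. It falsifies all earlier terms by the choice of $T_j$. So the
decoder selects $T_j$ and completes the round.

Now fix the advice and condition on $z$ and $X$. The sets $\Lambda_x$ remain
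independent, and each position is live with probability at most $p$. Every
position tested is determined by $X$ and the live sets of the blocks already
visited, and it must lie in a new block. So the decoder succeeds with
probability at most $p^\ell$. Hence $\Pr[\mathcal E_\ell]\le(4wp)^\ell$ and
$\Pr[\mathcal B_\ell]\le(8wp)^\ell\le4^{-\ell}$. Finally,
$\sum_{\ell\ge t}4^{-\ell}\le2^{-t}$.
\end{proof}

\subsection{Warm-up: the case of a tree}

Consider a rooted tree with all leaves at depth $R$. In the \emph{broadcast
process} with parameter $\rho$, the root gets a uniform sign $\zeta$. Each edge
is independently \emph{open} with probability $\rho$. A child copies its
parent's sign across an open edge, and otherwise gets a fresh uniform sign.
Equivalently, each child's sign is its parent's times an independent sign of
mean $\rho$.

The randomness in $L$ consecutive layers of edges defines a projection. Its
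variables are the vertices $x$ at the top of these layers, and $B_x$ is the set
of descendants of $x$ that are $L$ levels down. A descendant is live if its path
to $x$ is open. The signs of the other descendants do not depend on the sign of
$x$.

\begin{lemma}\label{lem:conceal}
If $0\le\rho\le1-2\delta$, this projection is $e^{-\delta L}$-concealed.
\end{lemma}

\begin{proof}
Different blocks use disjoint randomness. Fix the sign of $x$, and condition on
the signs of all its descendants in the $L$ layers. The states of the edges
remain independent. An edge whose ends disagree is closed, and one whose ends
agree is open with probability
\[ \frac{\rho}{\rho+(1-\rho)/2}=1-\frac{1-\rho}{1+\rho}\le1-\delta. \]
A given path of length $L$ is thus open with probability at most
$e^{-\delta L}$. Average over the signs at the intermediate levels.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $0\le\rho\le1-2\delta$, and let $h$ be a circuit of depth $d$ and size at
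most $S$ in the signs of the leaves. Let $t\ge1$ be an integer, put
$L=\lceil\delta^{-1}\ln(32t)\rceil$, and assume $R\ge2dL$. Then
\[ \bigl|\E[\zeta h]\bigr|\le te^{-\delta R/2}\,\E[h]+S2^{-t}. \]
\end{lemma}

\begin{proof}
Cut the lowest $dL$ layers into $d$ groups of $L$. They give independent
projections $\pi_1,\dots,\pi_d$, counted from the leaves, each
$1/(32t)$-concealed. We maintain that, after $\pi_1,\dots,\pi_j$, every gate of
height at most $j$ has a decision tree of depth at most $t$. This is true of the
literals, and a projection never increases decision tree depth. An OR or AND of
such trees is a DNF or CNF of width at most $t$. By Lemma~\ref{lem:switch},
$\pi_{j+1}$ turns it into such a tree except with probability $2^{-t}$. So,
outside an event of probability at most $S2^{-t}$ that depends only on the
projections, $h$ becomes a decision tree $h'$ of depth at most $t$ in the signs
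at level $R-dL\ge R/2$.

Fix projections for which this holds. The remaining layers form an independent
projection $\pi$ with the single variable $\zeta$. It is $p$-concealed with
$p=e^{-\delta R/2}$. For a fixed sign $\zeta$ put
$a_\zeta=\Pr[h'(\pi(\zeta))=1]$. Given the string $\pi(\zeta)$, the positions
that $h'$ reads are determined, and the probability that one of them is live is
at most $tp$. If none is live then $h'(\pi(-\zeta))=h'(\pi(\zeta))$. Therefore
$a_{-\zeta}\ge(1-tp)a_\zeta$ for both signs, and
\[ \bigl|\E[\zeta h']\bigr|=\frac{|a_1-a_{-1}|}2\le tp\,\frac{a_1+a_{-1}}2=tp\,\E[h']. \]
Average over the projections. The exceptional event contributes at most
$S2^{-t}$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:fool}]
Let $t=\lceil4\log_2S\rceil$ and $\eta=te^{-\delta R/2}$. If $c$ is large
enough, the hypothesis gives $R\ge2(d+1)\lceil\delta^{-1}\ln(32t)\rceil$, so
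Lemma~\ref{lem:tree} applies to circuits of depth $d+1$. Fix
$\rho\in[0,1-2\delta]$.

For an edge $e$, let $h_e^+$ indicate that $F=1$ when $b_e$ is set to $1$ and
$F=0$ when $b_e$ is set to $-1$. Define $h_e^-$ with the two settings
exchanged. These functions do not depend on $b_e$, and they have circuits of
depth $d+1$ and size $2S+1$. Their sum indicates that $e$ is pivotal. Given $g$,
the bits $b_e$ are independent with means $\rho g_ug_v$, and $\E F$ is
multilinear in these means. Hence
\begin{equation}\label{eq:russo}
\frac{d}{d\rho}\E_{\mu_\rho}F=\frac12\sum_{e=\{u,v\}}\E\bigl[g_ug_v(h_e^+-h_e^-)\bigr].
\end{equation}

Fix $e=\{u,v\}$ and $h\in\{h_e^+,h_e^-\}$. We claim that
\begin{equation}\label{eq:edge}
\bigl|\E[g_ug_vh]\bigr|\le\eta\,\E[h]+(2S+1)2^{-t}.
\end{equation}
Since the girth exceeds $2R$, the paths of length at most $R$ that start at $u$
and avoid $e$ form a tree of depth $R$ which does not contain $v$. Call a vertex
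\emph{inner} if it has depth less than $R$ in this tree. Apart from $e$, every
edge at an inner vertex is a tree edge. Condition on
\begin{itemize}
\item $g_x$ for all vertices $x$ that are not inner, including $v$;
\item $\xi_f$ for all edges $f\ne e$ outside the tree;
\item $b_f$ for all tree edges $f$ joining two inner vertices.
\end{itemize}
This fixes $g_v$, and it fixes all inputs of $h$ except the bits on the tree
edges that end in a leaf.

For any values of $g_u$ and $\xi$, the bits in the third item are a bijective
function of the signs $g_x$ at the inner vertices $x\ne u$. They are therefore
uniform, and the conditioning does not change the joint distribution of $g_u$
and the $\xi_f$ on tree edges. For a tree vertex $x$ define
\[ \zeta_x=g_u\prod_{f\text{ on the path from }u\text{ to }x}\xi_f . \]
This is a broadcast process with parameter $\rho$ and root sign $g_u$. For a
leaf $x$, the product of the $b_f$ along the same path is $g_x\zeta_x$. So the
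bit on the last edge of the path equals $\zeta_x$ times a fixed sign. Thus $h$
has become a circuit in the signs of the leaves. Lemma~\ref{lem:tree} gives
\eqref{eq:edge} under the conditioning, and averaging gives the claim.

It remains to count pivotal edges. Given $g$, we can sample $b$ by declaring
each edge \emph{free} with probability $1-\rho$. Free edges get uniform signs,
and the others get $g_ug_v$. Whether $e$ is pivotal is independent of whether
$e$ is free. Applying Theorem~\ref{thm:boppana} to $F$ as a function of the free
edges, we get
\[ (1-\rho)\sum_e\Pr[e\text{ is pivotal}]\le c_d(\log S)^{d-1}. \]
Combine this with \eqref{eq:russo}, \eqref{eq:edge} and $1-\rho\ge2\delta$:
\[ \Bigl|\frac{d}{d\rho}\E_{\mu_\rho}F\Bigr|
\le\frac{\eta\,c_d(\log S)^{d-1}}{4\delta}+m(2S+1)2^{-t}
\le\delta^{-1}e^{-\delta R/4}+\frac1S . \]
The last step uses $t\,c_d(\log S)^{d-1}\le e^{\delta R/4}$, which holds when
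$c$ is large. Integrate over $\rho\in[0,1-2\delta]$.
\end{proof}

\section{Leaving the polynomial hierarchy}\label{sec:oracle}

Fix a degree $D\ge2^{23}$ from Theorem~\ref{thm:lps}, and let $G=(V,E)$ be one
of the graphs it provides, with $N$ vertices and walk matrix $M$. For
$b\in\pmo^E$, the \emph{lift} $G^b$ (see \cite{BL06}) has vertex set
$V\times\pmo$. It joins $(u,\tau)$ to $(v,\tau b_e)$ for each edge $e=\{u,v\}$.

\begin{lemma}\label{lem:lift}
Let $n=\lceil\log_2(2N)\rceil$ and $\delta=n^{-1/2}$. Each of the following
holds with probability $1-o(1)$ as $N\to\infty$.
\begin{enumerate}
\item For $b\sim\mu_{1-2\delta}$, the lift is a yes-instance of
$\Bott_{2\delta}$.
\item For $b\sim\mu_0$, the lift is a no-instance.
\end{enumerate}
\end{lemma}

\begin{proof}
The bisection $(u,\tau)\mapsto\tau g_u$ cuts exactly the edges lying over those
$e$ with $\xi_e=-1$. The first claim follows from Chebyshev's inequality.

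On functions that are even in $\tau$, the walk on $G^b$ acts as $M$. On odd
functions it acts as the symmetric matrix $M_b(u,v)=b_{\{u,v\}}M(u,v)$. So it
suffices to show $\|M_b\|\le1/2$.

For fixed $P,Q:V\to\pmo$, the quantity $\langle P,M_bQ\rangle$ is an average of
$DN/2$ independent variables of mean zero in $[-1,1]$. By Hoeffding's inequality
it exceeds $2^{-10}$ with probability at most $\exp(-DN/2^{22})\le e^{-2N}$.
There are $4^N$ pairs $(P,Q)$. So with probability $1-o(1)$ we have
$|\langle P,M_bQ\rangle|\le2^{-10}$ for all of them, and by bilinearity for all
$P,Q$ with values in $[-1,1]$.

Now let $\|f\|=1$ and write $f=f_1+f_2$, where $f_1$ keeps the values of
absolute value at most $16$ and $f_2$ keeps the rest. Then
$|\langle f_1,M_bf_1\rangle|\le256\cdot2^{-10}=1/4$ and $\E|f_2|\le1/16$. For
any $f'$ with $\|f'\|\le1$, the expansion of $G$ gives
\[ |\langle f_2,M_bf'\rangle|\le\langle|f_2|,M|f'|\rangle
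\le\E|f_2|\cdot\E|f'|+2/\sqrt D\le1/8. \]
Using this with $f'=f$ and $f'=f_1$, we get
$|\langle f,M_bf\rangle|\le1/4+1/8+1/8$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
The oracle $O$ has two parts. For each $n$, the strings beginning with $01^n0$
store the order and the neighbor table of a $D$-regular graph $H_n$ on at most
$2^n$ vertices. Each $H_n$ will be a yes-instance or a no-instance of
$\Bott_{2/\sqrt n}$. By default it is the yes-instance with two vertices and
only loops. The language
\[ \mathcal L=\{1^n:H_n\text{ is a yes-instance}\} \]
is in $\BN^O$, since $2/\sqrt n\le\phi$ for all but finitely many $n$. The
inclusion of $\BN^O$ in the one-bit class is Theorem~\ref{thm:bnmip}.

The strings beginning with $1$ encode satisfiability. Suppose such a string $z$
describes a circuit $Q$ with oracle gates, padded so that $|z|>|Q|^2$. We put
$z\in O$ exactly when $Q^O$ is satisfiable. As $Q$ only queries strings shorter
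than $\sqrt{|z|}$, this defines $O$ from the graphs by induction on length. It
gives $\NP^O=\Pt^O$, and hence $\Pt^O=\AM^O=\PH^O$. Clearly
$\Pt^O\subseteq\BN^O$. It remains to choose the graphs so that
$\mathcal L\notin\Pt^O$.

Consider a deterministic oracle machine that runs in time $n^a$. Take $G$, $n$
and $\delta$ as in Lemma~\ref{lem:lift}, put $H_n=G^b$, and keep all the other
graphs fixed. We claim that the output of the machine on $1^n$ is a circuit
$F(b)$ of depth $O_a(1)$ and size $2^{O(n^a)}$.

Indeed, the output is a DNF of size $2^{O(n^a)}$ in the oracle bits of length at
most $n^a$. A bit of the first part is a constant or a literal in $b$. A bit of
the second part of length $\ell$ is a DNF of size $2^{O(\ell)}$ in bits of
length below $\sqrt\ell$: take the OR over the inputs of $Q$ and the oracle
answers that make it accept. After $\lceil\log_2a\rceil$ rounds of substitution,
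the remaining oracle bits have length at most $n$, and these do not depend on
$b$. Pushing the negations to the inputs proves the claim.

We apply Theorem~\ref{thm:fool} with $R=\Omega(n)$. Here
$\delta R=\Omega(\sqrt n)$ while $\ln\ln S=O(\log n)$. So the acceptance
probabilities under $\mu_{1-2\delta}$ and $\mu_0$ differ by $o(1)$. By
Lemma~\ref{lem:lift}, when $G$ is large there is a $b$ for which $G^b$ is a
yes-instance that is rejected or a no-instance that is accepted.

Treat the polynomial-time machines one at a time, fixing such a $b$ for each.
At each stage choose $n$ larger than all the values of $n$ and all the running
times from earlier stages. Changing $H_n$ affects no oracle bit of length at
most $n$, so the earlier errors are preserved. Thus $\mathcal L\notin\Pt^O$.
\end{proof}

\section{The high end -- a $\PSPACE$ upper bound}\label{sec:high}

We quote two facts. First, for unit vectors $x,y,z$, the probability that a
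random hyperplane leaves all three on one side is at least
$0.796\,(1+x\cdot y+x\cdot z+y\cdot z)/4$ \cite{GW95}. Second, let a
polynomial-time verifier sample questions $q,q'$ and a sign $\sigma$. The
maximum of $\E[\sigma\,w_q\cdot w'_{q'}]$ over families of unit vectors $w,w'$
is the entangled bias of this XOR game \cite{Tsi87}, and any constant gap in it
can be decided in $\PSPACE$ \cite{Weh06,JJUW11}.

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Keep two of the provers, and accept if some answers of the others would make the
verifier accept. The completeness is still $c$. Since the discarded provers
could have guessed, the soundness error is at most $s'=2^{k-2}s\le0.625c$.

For coins $r$, let $q_1,q_2$ be the questions, tagged with their recipients, and
let $A_r\subseteq\pmo^2$ be the set of accepted answers. Add a fixed dummy
question $q_0$. For unit vectors $w_q$ define
\[ \Phi(w)=\E_r\sum_{a\in A_r}\|w_{q_0}+a_1w_{q_1}+a_2w_{q_2}\|^2 , \]
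with the Euclidean norm. On a yes-instance, $w_{q_0}=1$ and the honest answers
give $\Phi\ge9c$.

On a no-instance, random answers show that $\E|A_r|\le4s'$. Let the provers
instead share a random hyperplane, and answer $1$ to $q$ when $w_q$ is on the
same side as $w_{q_0}$. Since $\|x+y+z\|^2=1+2(1+x\cdot y+x\cdot z+y\cdot z)$,
the first fact gives
\[ \Phi(w)\le\E|A_r|+\frac8{0.796}\Pr[\text{accept}]\le14.06s'<8.8c . \]

Finally consider the XOR game that picks $r$, $a\in\pmo^2$ and
$i,j\in\{0,1,2\}$ uniformly, and asks $q_i$ and $q_j$. With $a_0=1$, its sign is
$a_ia_j$ if $a\in A_r$, and is uniform otherwise. By Cauchy--Schwarz the best
vectors may be taken with $w'=w$, so its entangled bias is $\max_w\Phi(w)/36$.
The second fact completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The power found here depends on imperfect completeness. If $\phi\log N$ is below
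a small constant, then $\Bott_\phi$ is in $\SZK$. A walk of $O(\log N)$ steps
then mixes in the no case and usually stays on its side in the yes case, which
gives an instance of Statistical Difference \cite{SV03}. The argument of
Section~\ref{sec:oracle}, on the other hand, works as soon as
$\phi\log N=\omega(\log\log N)$. In the oracle setting this locates the
transition up to a factor of about $\log\log N$.

Without an oracle we have, for small $\epsilon$,
\[ \AM\subseteq\BN\subseteq\MIP[k,1-\epsilon,2/2^k+\epsilon]\subseteq\PSPACE, \]
and we have not determined the class exactly. Showing that any of these
inclusions is strict would separate $\AM$ from $\PSPACE$. It remains open
whether the one-bit class contains $\mathsf{coNP}$, or all of $\PSPACE$, and
whether it equals $\BN$.

\begin{thebibliography}{ABSS97}\small
\bibitem[ABSS97]{ABSS97} S.~Arora, L.~Babai, J.~Stern, Z.~Sweedyk. The hardness
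of approximate optima in lattices, codes, and systems of linear equations.
\emph{JCSS}, 1997.
\bibitem[AHP13]{AHP13} P.~Austrin, J.~H{\aa}stad, R.~Pass. On the power of many
one-bit provers. arXiv:1301.2729.
\bibitem[AIK22]{AIK22} S.~Aaronson, D.~Ingram, W.~Kretschmer. The acrobatics of
BQP. \emph{CCC}, 2022.
\bibitem[BL06]{BL06} Y.~Bilu, N.~Linial. Lifts, discrepancy and nearly optimal
spectral gap. \emph{Combinatorica}, 2006.
\bibitem[BM99]{BM99} R.~Beigel, A.~Maciel. Circuit lower bounds collapse
relativized complexity classes. \emph{CCC}, 1999.
\bibitem[Bop97]{Bop97} R.~Boppana. The average sensitivity of bounded-depth
circuits. \emph{Inf.\ Process.\ Lett.}, 1997.
\bibitem[CCT26]{CCT26} R.~Cleve, E.~Culf, A.~Taller. XOR games at full tilt: the
hardness of binary nonlocal games. arXiv:2607.06876.
\bibitem[CGJ09]{CGJ09} R.~Cleve, D.~Gavinsky, R.~Jain. Entanglement-resistant
two-prover interactive proof systems and non-adaptive PIRs. \emph{Quantum Inf.\
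Comput.}, 2009.
\bibitem[CW12]{CW12} Q.~Cheng, D.~Wan. A deterministic reduction for the gap
minimum distance problem. \emph{IEEE Trans.\ Inf.\ Theory}, 2012.
\bibitem[DMS03]{DMS03} I.~Dumer, D.~Micciancio, M.~Sudan. Hardness of
approximating the minimum distance of a linear code. \emph{IEEE Trans.\ Inf.\
Theory}, 2003.
\bibitem[Gao26]{Gao26} S.~Gao. Mathematics and efficiency of Song's CVP hardness
reduction. arXiv:2610.39211, Appendix A.1.2.
\bibitem[GMZ23]{GMZ23} D.~Gamarnik, E.~Mossel, I.~Zadik. Sharp thresholds imply
circuit lower bounds: from random 2-SAT to planted clique. arXiv:2311.04204.
\bibitem[GW95]{GW95} M.~Goemans, D.~Williamson. Improved approximation
algorithms for maximum cut and satisfiability problems using semidefinite
programming. \emph{JACM}, 1995.
\bibitem[H{\aa}s86]{Has86} J.~H{\aa}stad. Almost optimal lower bounds for small
depth circuits. \emph{STOC}, 1986.
\bibitem[JJUW11]{JJUW11} R.~Jain, Z.~Ji, S.~Upadhyay, J.~Watrous. QIP = PSPACE.
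\emph{JACM}, 2011.
\bibitem[Kel21]{Kel21} Z.~Kelley. An improved derandomization of the switching
lemma. \emph{STOC}, 2021.
\bibitem[Liu26]{Liu26} Y.~Liu. Two messages suffice for quantum interactive
proof systems. arXiv:2611.31236.
\bibitem[LPS88]{LPS88} A.~Lubotzky, R.~Phillips, P.~Sarnak. Ramanujan graphs.
\emph{Combinatorica}, 1988.
\bibitem[MMS20]{MMS20} A.~Moitra, E.~Mossel, C.~Sandon. Parallels between phase
transitions and circuit complexity? \emph{COLT}, 2020. arXiv:1904.05483.
\bibitem[Ope26]{OAI26} OpenAI. Research report, 2026, Chapter 7, Corollary 15,
as quoted in \cite{Gao26}.
\bibitem[Raz95]{Raz95} A.~Razborov. Bounded arithmetic and lower bounds in
Boolean complexity. \emph{Feasible Mathematics II}, 1995.
\bibitem[RT19]{RT19} R.~Raz, A.~Tal. Oracle separation of BQP and PH.
\emph{STOC}, 2019.
\bibitem[SV03]{SV03} A.~Sahai, S.~Vadhan. A complete problem for statistical
zero knowledge. \emph{JACM}, 2003.
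\bibitem[Tsi87]{Tsi87} B.~Tsirelson. Quantum analogues of the Bell inequalities.
The case of two spatially separated domains. \emph{J.\ Soviet Math.}, 1987.
\bibitem[Weh06]{Weh06} S.~Wehner. Entanglement in interactive proof systems with
binary answers. \emph{STACS}, 2006.
\end{thebibliography}
\end{document}
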